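\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\ga}{\alpha}
\newcommand{\lt}{\tilde{\lambda}}
\newcommand{\cV}{\mathcal V}

\begin{document}

\begin{center}
{\Large\bf All-Order Reduction of the Higgs Potential\\[2mm]
in Favor of the Hypercharge Coupling}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
\noindent
A functional relation between the quartic coupling $\lambda$ and the gauge coupling $\ga_1$
of the Standard Model (SM) has been assumed in the past and studied numerically. We prove that
exactly two such relations of power series type exist, to all loop orders and for arbitrary
Yukawa matrices. The construction extends to the complete quartic potential of the three-family
model with $N$ Higgs doublets, for all $N$ but twelve values, the smallest being $N=12$.
It also extends to any sector of hypercharged scalars, once the abelian $\beta$-function is large
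enough. In the SM we bound both solutions at the Planck scale. The lower one, previously
discarded, is positive. Both give too heavy a Higgs boson, but a neutral singlet turns the mass
prediction into a sum rule which admits 125 GeV.

\bigskip\noindent
\textit{\textbf{1. Introduction}}.
Most of the free parameters of the SM come from its scalar and Yukawa sectors, and every
additional Higgs multiplet brings many more. The quartic potential has 10 real parameters with two
doublets and 45 with three. The method of \textit{reduction of couplings} \cite{Z} removes
parameters without appealing to a symmetry. One looks for renormalization group invariant (RGI)
relations and fixes their integration constants by requiring a power series form. In a
\textit{partial} reduction \cite{KSZ,review} some couplings stay free and the series is
expanded in them too. The all-order successes of the method have been mostly in supersymmetric
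theories \cite{review}.

In the SM, the reduction in favor of $\ga_3$ \cite{KSZ} gave too light a top quark, and the
infrared fixed manifolds were studied in ref \cite{SW}. Two fixed values of $\lambda/\ga_1$ were
found by Ma \cite{Ma}. Tracas, Tsamis, Vlachos and Zoupanos \cite{TTVZ} assumed a
functional relation between these two couplings and integrated it numerically at one and two
loops, with the top Yukawa coupling included. They obtained a Higgs pole mass near 155 GeV from
the upper value, and rejected the lower one because their $\lambda$ became negative. With two
doublets, reductions have used $\ga_3$ as the primary coupling \cite{Denner,MMPZ}. The recent ones
\cite{MMPZ} are performed at one loop, treat the electroweak couplings as corrections, and are
imposed at a boundary scale.

Here we prove the existence of the relation assumed in ref \cite{TTVZ}, at every order, and
extend it from one quartic coupling to whole scalar potentials. All gauge and Yukawa couplings,
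including that of the top quark, remain free. The ansatz is that of partial reduction
\cite{KSZ,review}, and the local convergence argument goes back to Poincar\'e \cite{Arnold}.
The difficulty is that $\ga_1$ grows towards the ultraviolet while the ratios of the other
couplings to it decrease. Exponents of both signs then occur, and infinitely many denominators may
vanish. We show that none does: for doublets because a discriminant is not a square, and for
general scalars because a certain operator is positive. To our knowledge these results, and the
bounds on the SM solutions, are new.

\bigskip\noindent
\textit{\textbf{2. The couplings under the RGEs}}.
Consider a renormalizable theory with gauge group $U(1)_Y\times G$, where $G$ is semisimple and
$6Y$ is an integer for every field. We use the $\overline{\rm MS}$ scheme, $\ga_1=g_Y^2/4\pi$ and
$\tau=\ln\mu/2\pi$, and a dot denotes $d/d\tau$. Let $\phi_i$ be the real scalar fields and $A$ the
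diagonal matrix of their squared hypercharges $a_i$. The quartic potential divided by $4\pi$
is called $U$. It belongs to the space $\cV$ of real gauge invariant quartic polynomials. The
non-abelian gauge couplings and the real and imaginary parts of the Yukawa couplings, divided by
$\sqrt{4\pi}$, are called $x_j$.

The general 1-loop equations \cite{MV} have the form
\begin{equation}\label{rge}
\begin{split}
\dot\ga_1&=b\ga_1^2,\qquad \dot x_j=-\tfrac12\gamma_j\ga_1x_j+C_j(x),\\
\dot U&=U*U-\ga_1\Gamma U+\ga_1^2\sigma+L_2(x)U+\ga_1\sigma_2(x)+\sigma_4(x),
\end{split}
\end{equation}
where
\begin{equation}\label{defs}
U*W=\tfrac14\sum_{ij}\partial_i\partial_jU\,\partial_i\partial_jW,\quad
\Gamma=\tfrac32\sum_ia_i\phi_i\partial_i,\quad
\sigma=\tfrac34(\phi\cdot A\phi)^2 .
\end{equation}
The $C_j$ are cubic in $x$, the operator $L_2$ and the source $\sigma_2$ are quadratic, and
$\sigma_4$ is quartic. Moreover
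\[
b=\tfrac23\sum_{\rm Weyl}Y^2+\tfrac13\sum_{\rm complex\ scalars}Y^2>0 .
\]
For a gauge coupling $\gamma_j=0$, and for a Yukawa coupling between fermions of hypercharges
$Y,Y'$ we have $\gamma_j=3(Y^2+Y'^2)$.

Of the higher orders we need only the power counting. Give weight 1 to $\ga_1$ and $U$, and
weight $1/2$ to $x$. The $\ell$-loop term in the $\beta$-function of a coupling of weight $w$ is then a
polynomial in $\ga_1,x,U$ of weight $w+\ell$.

Let us pass to the ratios $z=x/\sqrt{\ga_1}$ and $\eta=U/\ga_1$, and to the variable $\vartheta$
with $d\vartheta=\ga_1d\tau$. At one loop
\begin{equation}\label{ratios}
\frac{dz_j}{d\vartheta}=-\nu_jz_j+C_j(z),\qquad
\frac{d\eta}{d\vartheta}=Q(\eta,z)-b\eta,\qquad \nu_j=\frac{b+\gamma_j}{2}>0,
\end{equation}
with $Q=\eta*\eta-\Gamma\eta+\sigma+L_2(z)\eta+\sigma_2(z)+\sigma_4(z)$. The point $z=0$ is
ultraviolet attractive. A constant ratio $\eta=u$ at this point, and the linearization $J$ of $Q$ around it,
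are given by
\begin{equation}\label{fixed}
bu=u*u-\Gamma u+\sigma,\qquad JW=2u*W-\Gamma W .
\end{equation}
Since $6Y$ is an integer, $b\in\frac1{108}\mathbb Z$, $\gamma_j\in\frac1{12}\mathbb Z$, and the
eigenvalues of $\Gamma$ lie in $\frac1{24}\mathbb Z$. Therefore
\begin{equation}\label{lattice}
b,\ \nu_j\ \text{and the eigenvalues of }\Gamma\ \text{belong to }\
\mathbb L=\tfrac1{216}\mathbb Z ,
\end{equation}
whatever the fermion content.

\bigskip\noindent
\textit{\textbf{3. The Reduction Equations}}.
A relation $U=F(\ga_1,x)$ is RGI if
\begin{equation}\label{RE}
\beta_{\ga_1}\frac{\partial F}{\partial\ga_1}+\sum_j\beta_{x_j}\frac{\partial F}{\partial x_j}=\beta_U,
\end{equation}
with the full $\beta$-functions evaluated at $U=F$. We look for solutions
\begin{equation}\label{ansatz}
F=\sum_{k\ge1}\ga_1^k f_k(z),
\end{equation}
where the $f_k$ are $\cV$-valued power series. The sum over $k$ is the loop expansion and is
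understood formally. Define $X=\sum_j(-\nu_jz_j+C_j(z))\,\partial/\partial z_j$. By the power
counting above, the coefficient of $\ga_1^{k+1}$ in Eq.\ref{RE} gives
\begin{align}
(b+X)f_1&=Q(f_1,z),\label{one}\\
\bigl(kb+X-\partial_\eta Q(f_1,z)\bigr)f_k&=S_k,\qquad k\ge2.\label{higher}
\end{align}
Here $S_k$ is a polynomial in $z$, in $f_1,\dots,f_{k-1}$ and in their first derivatives. It
involves the $\beta$-functions up to $k$ loops. At $z=0$, Eq.\ref{one} says that $u=f_1(0)$ solves
Eq.\ref{fixed}.

\medskip\noindent
\textbf{Theorem 1.} \textit{Let $u$ be a real solution of Eq.\ref{fixed} for which $J$ has no
eigenvalue in $\mathbb L$. Then Eq.\ref{RE} has exactly one solution of the form (\ref{ansatz}) with
$f_1(0)=u$. Each $f_k$ converges near $z=0$, and all of them extend analytically to a common open
set $\Omega$. This set consists of the points whose trajectory under Eq.\ref{ratios} tends to
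$z=0$, and along which $f_1$, integrated back from near $z=0$, stays finite.}

\medskip
To prove this, put $D_k=kb-\sum_j\nu_jz_j\partial/\partial z_j-J$ and $f_1=u+h$. Eqs.\ref{one} and
\ref{higher} become
\begin{align}
D_1h&=-C\cdot\partial h+h*h+L_2(z)(u+h)+\sigma_2(z)+\sigma_4(z),\label{rec1}\\
D_kf_k&=-C\cdot\partial f_k+2h*f_k+L_2(z)f_k+S_k .\label{reck}
\end{align}
On the coefficient of a monomial $z^m$, the operator $D_k$ acts as the matrix $kb-m\cdot\nu-J$.
It is invertible, because $kb-m\cdot\nu\in\mathbb L$. Since $h(0)=0$, the terms of a given degree
on the right-hand sides contain only lower coefficients of the unknown. All coefficients
are thus determined uniquely, and they are real.

For convergence, fix $k$. All $\nu_j$ are positive, so there is a constant $K_k$ with
\[
\|(kb-m\cdot\nu-J)^{-1}\|\le \frac{K_k}{1+|m|}\qquad\text{for all }m .
\]
Use the norm $\|h\|_r=\sum_m\|h_m\|r^{|m|}$, in which products are bounded. The operator
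$C\cdot\partial$ raises the degree of $z^m$ by two and produces a factor of order $|m|$, which
$D_k^{-1}$ cancels. Hence $\|D_k^{-1}C\cdot\partial h\|_r\le{\rm const}\cdot r^2\|h\|_r$.
Now apply $D_1^{-1}$ to the right-hand side of Eq.\ref{rec1}. On the ball $\|h\|_r\le r$, $h(0)=0$, the
resulting map has values of norm $O(r^2)$ and Lipschitz constant $O(r)$. For small $r$ it is
a contraction, and its fixed point is the formal solution. For $k\ge2$, the series $S_k$ converges by
induction, and Eq.\ref{reck} is an affine fixed point problem with Lipschitz constant $O(r)$.
So $f_k$ converges too, on a ball which may depend on $k$.

Finally, along a trajectory $X=d/d\vartheta$, and Eqs.\ref{one} and \ref{higher} are ordinary
differential equations. The set $\Omega$ is open and $f_1$ is analytic on it, by the analytic
dependence of solutions on their initial data. A trajectory starting in $\Omega$ stays in $\Omega$
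and enters the ball of convergence of every $f_k$. Eq.\ref{higher} is \textit{linear}, and by induction
its coefficients are analytic on $\Omega$. Integrating it back therefore creates no new
singularity. This completes the proof.

Two consequences should be noted. A change of scheme adds to each coupling polynomials of higher
weight. It preserves the form (\ref{ansatz}) and the value $u$, so by uniqueness it maps the
solution of one scheme to that of the other. Also, the relation can be imposed at any scale where the
couplings are small and $z\in\Omega$. The 1-loop Landau pole is used to define the functions
$f_k$, but the physical theory need not be extrapolated to it.

\bigskip\noindent
\textit{\textbf{4. The multi-Higgs case}}.
It remains to verify the hypothesis of Theorem 1. Let the scalars be $N$ doublets with $Y=1/2$.
There are $4N$ real fields, $\Gamma=3/2$ on $\cV$, and $\sigma=\frac38\cdot|\phi|^4/8$. For
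$u=c|\phi|^4/8$ we have $\partial_i\partial_ju=\frac c2(|\phi|^2\delta_{ij}+2\phi_i\phi_j)$, and so
\begin{equation}\label{star}
2u*W=c\left(6W+\tfrac14|\phi|^2\nabla^2W\right)
\end{equation}
for every quartic $W$. Write $W=h_4+|\phi|^2h_2+|\phi|^4h_0$, with $h_n$ harmonic of degree $n$.
On the three terms, $|\phi|^2\nabla^2$ acts as $0$, $8N+8$ and $16N+8$. As in the $O(n)$ model,
the eigenvalues of $J$ are then among
\begin{equation}\label{eig}
6c-\tfrac32,\qquad (2N+8)c-\tfrac32,\qquad (4N+8)c-\tfrac32 .
\end{equation}
Eq.\ref{fixed} reduces to $(2N+4)c^2-(b+\frac32)c+\frac38=0$, with roots
\begin{equation}\label{cpm}
c_\pm=\frac{b+\frac32\pm\sqrt\Delta}{4N+8},\qquad \Delta=\left(b+\tfrac32\right)^2-3(N+2).
\end{equation}
If $\Delta$ is positive and not the square of a rational number, both roots are positive and
irrational. All the numbers (\ref{eig}) are then irrational, and Theorem 1 applies.

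For given $N$ this fails for only finitely many $b$. Indeed, $n=108b+162$ is an integer,
$108^2\Delta=n^2-3\cdot108^2(N+2)$, and a nonzero integer is a difference of two squares in finitely
many ways. With the three SM families, with or without right-handed neutrinos, $b=\frac{20}3+\frac N6$ and
\[
36\Delta=(N-5)^2+2160 .
\]
This is a square exactly when $|N-5|=p-q$ for positive integers with $pq=540$. Listing the twelve
factorizations, we arrive at the following result.

\medskip\noindent
\textbf{Theorem 2.} \textit{In the three-family model with $N$ Higgs doublets and arbitrary Yukawa
matrices, let}
\[
N\notin\{12,17,26,38,49,56,89,108,136,182,273,544\}.
\]
\textit{Then for each root $c_\pm$ there is a unique all-order reduction (\ref{ansatz}) with
$f_1(0)=c_\pm|\phi|^4/8$. It expresses all $N^2(N^2+1)/2$ quartic couplings through the gauge
and Yukawa couplings. With additional fermions the same holds, for every $N$, apart from finitely
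many values of $b$.}

\medskip
For $N=1$ the space $\cV$ is one-dimensional, so these are the only two solutions of the form
(\ref{ansatz}). For $N=2$ the roots are $(17\pm\sqrt{241})/32$. At the excluded values of $N$ we
make no claim.

Let us now allow arbitrary scalar representations. The solution of Eq.\ref{fixed} is no longer
explicit, and we use positivity in place of irrationality.

\medskip\noindent
\textbf{Theorem 3.} \textit{Fix $G$ and any set of scalar multiplets with nonzero hypercharges.
There is a number $b_0$, depending only on these data, with the following property. For every
fermion content with $b>b_0$ and arbitrary Yukawa couplings, Eq.\ref{fixed} has a solution
$u=\sigma/b+O(b^{-2})$, and it extends to a unique all-order reduction of the whole quartic potential.}

\medskip
To see this, put $\epsilon=1/b$ and $u=\epsilon w$. Eq.\ref{fixed} reads
$w+\epsilon\Gamma w-\epsilon^2w*w=\sigma$. By the implicit function theorem it has a solution
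$w=\sigma+O(\epsilon)$ for small $\epsilon$. Write $W=\frac1{24}W_{ijkl}\phi_i\phi_j\phi_k\phi_l$
with a symmetric tensor, and define $\langle Z,W\rangle=Z_{ijkl}W_{ijkl}$. From Eq.\ref{defs},
\[
\langle Z,U*W\rangle=\tfrac32\,U_{ijkl}W_{ijmn}Z_{klmn}.
\]
Thus $W\mapsto U*W$ is a symmetric operator on $\cV$, and so is $\Gamma$. Since
$\sigma_{ijkl}=6(A_{ij}A_{kl}+A_{ik}A_{jl}+A_{il}A_{jk})$, we find
\[
\langle W,\sigma*W\rangle=9\sum_{mn}\Bigl(\sum_ia_iW_{iimn}\Bigr)^2+18\sum_{ijmn}a_ia_jW_{ijmn}^2 .
\]
This is positive for $W\ne0$, because every $a_i>0$. For small $\epsilon$ the operator
$P:W\mapsto2\epsilon\,w*W$ therefore satisfies $0<P<1/216$. By the min-max principle, each ordered
eigenvalue of $J=-\Gamma+P$ exceeds the corresponding one of $-\Gamma$ by an amount strictly between
$0$ and $1/216$. By Eq.\ref{lattice} it is not in $\mathbb L$, and Theorem 1 applies. The fermions
entered only through $b$, which proves the claim.

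The value of $b_0$ obtained in this way may be large. For a given model one can test the hypothesis of
Theorem 1 directly on the matrix $J$.

\bigskip\noindent
\textit{\textbf{5. The SM case and the Higgs mass}}.
We write the quartic potential as $\frac\lambda2(H^\dagger H)^2$ and $\lt=\lambda/4\pi$. Now $b=41/6$
and $c_\pm=(25\pm4\sqrt{34})/36$, the values of refs \cite{Ma,TTVZ}. For the evaluation we keep only
the top Yukawa coupling, as in ref \cite{TTVZ}. Then $\dot\ga_2=-\frac{19}6\ga_2^2$,
$\dot\ga_3=-7\ga_3^2$ and
\begin{align*}
\dot\ga_t&=\ga_t\left(\tfrac92\ga_t-\tfrac{17}{12}\ga_1-\tfrac94\ga_2-8\ga_3\right),\\
\dot{\lt}&=6\lt^2+\left(6\ga_t-\tfrac32\ga_1-\tfrac92\ga_2\right)\lt
+\tfrac38\ga_1^2+\tfrac34\ga_1\ga_2+\tfrac98\ga_2^2-6\ga_t^2 .
\end{align*}
The leading term $\ga_1f_1$ of the reduction is
\begin{equation}\label{expansion}
\lt=c\ga_1+d\ga_2+e\ga_t+R,\qquad
d=\frac{\frac34-\frac92c}{\frac32-12c},\qquad e=\frac{6c}{\frac1{12}-12c},
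\end{equation}
where $R=\ga_1O(z^4)$. Substitution gives
\begin{equation}\label{Req}
\dot R=-\kappa b\ga_1R+(p+6R)R+\ga_2^2\,G ,
\end{equation}
with $\kappa=(\frac32-12c)/b$, $p=(12d-\frac92)\ga_2+(12e+6)\ga_t$ and
\[
G=6d^2-\tfrac43d+\tfrac98+\left(12de+6d-\tfrac94e\right)\rho_t
+\left(6e^2+\tfrac32e-6\right)\rho_t^2+8e\rho_t\rho_3 .
\]
Here $\rho_t=\ga_t/\ga_2$ and $\rho_3=\ga_3/\ga_2$. In decimals,
\[
\begin{array}{c|ccccl}
 &c&d&e&\kappa&\qquad G\\ \hline
-&0.04656&0.5742&-0.5876&\phantom{-}0.1377&2.338-\rho_t(4.810\rho_t+4.701\rho_3-0.718)\\
+&1.34233&0.3622&-0.5026&-2.1377&1.429-\rho_t(5.238\rho_t+4.021\rho_3-1.120)
\end{array}
\]

Let us evaluate both solutions at the Planck scale, which we take as $\tau=0$. As input we use the
rounded central values of the NNLO extrapolation of ref \cite{Buttazzo},
\begin{equation}\label{input}
\ga_1^{-1}=55.3,\qquad \ga_2^{-1}=49.2,\qquad \ga_3^{-1}=52.9,\qquad \ga_t^{-1}=85.9 .
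\end{equation}
The 1-loop Landau pole is at $T=55.3/b=8.093$, and
\begin{equation}\label{top}
\ga_t=\frac{E(\tau)}{85.9-\frac92\int_0^\tau E},\qquad
E=\Bigl(\frac{\ga_3}{\ga_3(0)}\Bigr)^{8/7}\Bigl(\frac{\ga_2}{\ga_2(0)}\Bigr)^{27/38}
\Bigl(1-\frac\tau T\Bigr)^{17/82}.
\end{equation}
Since $E\le1$ and $\frac92T<85.9$, the coupling $\ga_t$ stays finite, and $z\to0$ as $\tau\to T$.
Put $s=T-\tau$, so that $b\ga_1=1/s$. The power series solution has $R=O(s)$, and $\kappa<1$.
Hence Eq.\ref{Req} integrates to
\begin{equation}\label{integral}
R(s)=-\int_0^s\Bigl(\frac s{s'}\Bigr)^{\kappa}
\exp\Bigl[-\int_{s'}^s(p+6R)\Bigr]\,\ga_2^2G\,ds' .
\end{equation}

This integral can be bounded by monotonicity alone. As $\tau$ grows, $\ga_2$, $E$ and $\rho_3$ decrease,
with $\rho_3>0.68$. So does $\rho_t$, which starts at $0.573$, because
$\dot\rho_t/\rho_t<\ga_2(\frac92\rho_t+\frac{11}{12}-8\rho_3)<0$. Therefore $G$ increases.
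We divide the range at $\tau_j=jT/4$ and bound $\int E$ in Eq.\ref{top} by its lower and upper
step sums. This gives
\[
\begin{array}{c|cccccc}
j&10^4\ga_2^2\le&\rho_3&E&\rho_t&G_-&G_+\\ \hline
0&4.14&0.930&1&0.573&[-1.34,-1.33]&[-1.80,-1.78]\\
1&3.24&0.829&0.6585&[0.458,0.477]&[-0.28,-0.12]&[-0.83,-0.68]\\
2&2.61&0.763&0.4501&[0.368,0.395]&[0.45,0.64]&[-0.17,0.01]\\
3&2.14&0.717&0.3026&[0.283,0.311]&[1.04,1.21]&[0.37,0.52]\\
4&1.79&0.683&0&0&[2.33,2.34]&[1.42,1.43]
\end{array}
\]
The integrals of $(T/s)^\kappa$ over the four intervals $[\tau_j,\tau_{j+1}]$ are at most
$(2.07,2.17,2.33,2.85)$ for the lower solution and $(1.54,0.76,0.26,0.04)$ for the upper one.
Let $I_{\rm pos}$ and $I_{\rm neg}$ be the integrals over the whole range of the positive and negative
parts of $(T/s)^\kappa\ga_2^2G$. On each interval we bound $\ga_2^2$ by its initial value and $G$ by
its end values, and obtain
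\[
\begin{array}{lll}
\text{lower solution:}&I_{\rm pos}<2.62\cdot10^{-3},&I_{\rm neg}<1.35\cdot10^{-3},\\
\text{upper solution:}&I_{\rm pos}<0.06\cdot10^{-3},&I_{\rm neg}<1.37\cdot10^{-3}.
\end{array}
\]

For the lower solution, $p=\ga_2(2.390-1.052\rho_t)>0.023$. As long as $R\ge-0.003$, the exponential
in Eq.\ref{integral} is at most 1. Since $\kappa>0$, we then have
$-I_{\rm pos}\le R(s)\le I_{\rm neg}$. The value $-0.003$ is thus never reached, and the bounds hold
for all $s\le T$.

For the upper solution, $p>-0.0035$ and $\ga_2^2G<3.1\cdot10^{-4}$. As long as $R\ge-0.001$, the
exponential is below $1.08$, and so $R(s)\ge-1.08\cdot3.1\cdot10^{-4}\,T/(1-\kappa)>-0.0009$. Again
the assumption persists, $R$ stays finite, and
$-1.08I_{\rm pos}\le R(s=T)\le1.08I_{\rm neg}$.

The first three terms of Eq.\ref{expansion} add up to $0.00567$ and $0.02578$ respectively at the Planck scale.
We conclude that \textit{the point (\ref{input}) lies in $\Omega$ for both solutions, so that every
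loop coefficient $f_k$ is finite there, and that at leading order}
\begin{equation}\label{bounds}
0.0030<\lt_-(M_{Pl})<0.0071,\qquad 0.0257<\lt_+(M_{Pl})<0.0273 .
\end{equation}

The upper solution is the one approximated in ref \cite{TTVZ}, and at one loop it needs no ansatz.
The difference of two solutions with $\lt/\ga_1\to c_+$ would behave as $s^{\kappa+o(1)}$. This
outgrows $\ga_1$, so there is only one such solution. All solutions close to the lower one, on the other hand,
have $\lt/\ga_1\to c_-$, and here the power series condition is essential. The solution it selects is
positive from the Planck scale up to the Landau pole, because
$d\ga_2+e\ga_t>0.0031$ while $R>-0.0027$. The negative values of ref \cite{TTVZ} belong to a
different trajectory, fixed by $\lt=c_-\ga_1$ at $\ga_2/\ga_1=0.2$. That condition omits the term
$d\ga_2$, which is there more than twice as large as $c_-\ga_1$.

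At two loops, ref \cite{TTVZ} found a range of values for the constant $c$. In the present treatment
$c$ is unchanged and the correction goes into $f_2$. With the 2-loop $\beta$-functions
\cite{Buttazzo}, Eq.\ref{higher} gives for the coefficient of $\ga_1^2$ in $\lt$ at $z=0$
\[
\frac{-39c^3+9c^2+\frac{295}{144}c-\frac{379}{48}}{4\pi\left(2b+\frac32-12c\right)} .
\]
This is $7.04$ for $c_+$ and $-0.042$ for $c_-$. At the Planck scale the former is a correction of
about 9\%. We have not evaluated the $z$-dependence of $f_2$.

For the central inputs of ref \cite{Buttazzo}, the measured coupling is
\[
2\pi\lt(M_{Pl})=-0.0143+0.0029\,(m_H/{\rm GeV}-125.15).
\]
It lies below both intervals in Eq.\ref{bounds}. Extrapolating this linear formula, we estimate
$m_H\approx136$--$146$ GeV for the lower solution. Thus, at leading order, neither solution
describes the SM with its minimal field content.

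The relation itself need not be given up. It is known that a heavy singlet can lower the Higgs mass
at fixed $\lambda$ \cite{singlet}. Let us add a neutral real singlet $S$ with dimensionful couplings
only,
\[
\delta V=\tfrac12M^2S^2+aS\,H^\dagger H .
\]
In the $\overline{\rm MS}$ scheme these do not enter the $\beta$-functions of dimensionless couplings.
The two SM reductions therefore hold unchanged, to all orders. At tree level, with $v=246$ GeV, the mass matrix
of the two scalars has diagonal entries $\lambda v^2$ and $M^2$, and off-diagonal entry $av$. In terms
of its eigenvalues $m_H^2<m_S^2$ and the mixing angle $\theta$, the reduction now predicts
\begin{equation}\label{sumrule}
m_H^2\cos^2\theta+m_S^2\sin^2\theta=\lambda v^2 ,
\end{equation}
where the right-hand side is fixed by the gauge and Yukawa couplings. Any masses with
$m_H^2<\lambda v^2<m_S^2$ are realized, by
\[
M^2=m_H^2+m_S^2-\lambda v^2,\qquad a^2v^2=(\lambda v^2-m_H^2)(m_S^2-\lambda v^2).
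\]
As an illustration, take for $\sqrt\lambda\,v$ the value 155 GeV that ref \cite{TTVZ} obtained for the upper solution.
Then $m_H=125$ GeV requires $\sin^2\theta\approx(92\ {\rm GeV})^2/(m_S^2-m_H^2)$. For
$m_S=1$ TeV this lowers all Higgs production rates by less than 1\%, which is below the precision of the
measurements in ref \cite{rates}. This estimate is made at tree level, and the mixing angle takes the place of
the Higgs mass as the predicted quantity.

\bigskip\noindent
\textit{\textbf{6. Conclusions}}.
The relation between $\lambda$ and $\ga_1$ need not be postulated order by order. In the SM it has
exactly two power series solutions, which exist to all orders, for arbitrary Yukawa matrices and in
any scheme. The same construction reduces the entire quartic potential with up to eleven Higgs doublets,
and with all larger numbers but twelve exceptions. It also reduces any hypercharged scalar sector
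when $b$ is large enough. All-order reduction of a scalar potential is therefore available in a wide class
of theories without supersymmetry. Whether Nature satisfies such a relation is a separate question.
In the minimal SM both solutions give too heavy a Higgs boson, while with a singlet they lead to
the sum rule (\ref{sumrule}). We have not addressed the summation of the loop series, the
spectra of the multi-doublet solutions, or the Yukawa relation of the minimal supersymmetric SM
also studied in ref \cite{TTVZ}.

\end{document}
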